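\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{Lump, multi-lump and lump-kink solutions of the coupled Boussinesq system and the limit of their localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a power of a logarithm, how strongly a solution of the coupled Boussinesq (CB) system can be localized in the $(x,t)$-plane. Let $\rho=(x^2+|t|)^{1/2}$. First, we construct explicit complex-valued lumps that are smooth on the whole plane and satisfy $|u|+|v|^{1/2}=O(\rho^{-1}(\ln\rho)^{3/2})$. Next, we obtain $N$-lump solutions with the same decay, and regular interactions of lumps with $N$ kinks, for every $N$. Finally, we prove that a real or complex solution with $|u|+|v|^{1/2}=o(\rho^{-1}(\ln\rho)^{1/4})$ vanishes identically. So the critical decay exponent is $1$, and a logarithmic loss is unavoidable. In particular, no lump of the CB system comes from positive definite quadratic polynomials.
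\end{abstract}

\section{Introduction}

Localized waves are among the most studied solutions of nonlinear evolution equations. The inverse scattering transform, Darboux transformations and Hirota's bilinear method supply many formulas for them. For a wave that should be localized in every direction, two questions remain once a formula has been found: whether it is free of singularities, and how fast it decays.

We study these questions for the coupled Boussinesq (CB) system
\begin{equation}\label{cb}
u_t+v_x+2uu_x=0,\qquad v_t+2(uv)_x+u_{xxx}=0,
\end{equation}
also called the classical Boussinesq or Kaup--Broer system. It was derived for long waves in shallow water \cite{Broer,Kaup}, where $u$ is a velocity and $v$ is the depth. Kaup \cite{Kaup} found its Lax pair and solitons. Matveev and Yavor \cite{MY} and Smirnov \cite{Smirnov} constructed finite-gap solutions, and Hirota \cite{Hirota} treated the system by the bilinear method. Sachs \cite{Sachs} and Clarkson \cite{Clarkson} obtained families of rational solutions. The paper \cite{KS} is a recent survey. The system contains the Burgers equation, whose complex solutions were studied for $t>0$ by Pol\'a\v cik and \v Sver\'ak \cite{PS}. They showed that the zeros of the Cole--Hopf function cause blow-up even for smooth compactly supported data. For the focusing nonlinear Schr\"odinger equation, a transcendental solution that decays in space and time is provided by the rogue wave of infinite order \cite{BLM}.

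Nasipuri and Chatterjee \cite{NC} recently proposed lump, double-lump and lump-kink solutions of \eqref{cb} built from quadratic polynomials. They use only one of the two bilinear equations, and we show in Sect.~\ref{s:lump} that their basic lump does not satisfy \eqref{cb}. We know of no earlier example of a nonzero solution of \eqref{cb} that is regular on the whole plane and tends to zero at infinity. Our objective is to construct such solutions and to find their best possible decay. Like the double lumps and breathers considered in \cite{NC}, they are complex-valued.

The article is arranged as follows. Sect.~\ref{s:lump} gives the bilinear form and the basic lump (Theorem~\ref{t1}). Sects.~\ref{s:multi} and \ref{s:kink} give the multi-lumps and the lump-kink interactions (Theorems~\ref{t2} and \ref{t3}). Sect.~\ref{s:limit} proves that the decay of these lumps is optimal for the full system up to a power of $\ln\rho$ (Theorem~\ref{t4}). Sect.~\ref{s:con} contains the conclusions.

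\section{Lump solutions}\label{s:lump}

By a \emph{lump} we mean a smooth solution $(u,v):\R^2\to\C^2$ of \eqref{cb} that is not identically zero and tends to zero at infinity. The system is invariant under
\begin{equation}\label{scale}
(u,v)\longmapsto\big(\eta\,u(\eta x,\eta^2t),\ \eta^2v(\eta x,\eta^2t)\big),\qquad\eta>0.
\end{equation}
We therefore measure amplitude by $|u|+|v|^{1/2}$ and distance by $\rho=(x^2+|t|)^{1/2}$.

The transformation $u=(\ln(f/g))_x$, $v=(\ln fg)_{xx}$ gives a solution of \eqref{cb} when
\begin{equation}\label{bil}
(D_t+D_x^2)f\cdot g=0,\qquad (D_xD_t+D_x^3)f\cdot g=0.
\end{equation}
Only the second equation is imposed in \cite{NC}. The lump stated there has $f=2t^2+2c_0^2x^2+c_2$ and $g=2t^2+2c_0^2x^2+c_3$, so $u$ and $v$ are even in $t$. The first equation of \eqref{cb} then splits by parity into $u_t=0$ and $v_x+2uu_x=0$, which forces $c_0=0$.

We take $f=1$. Then \eqref{bil} reduces to $g_t=g_{xx}$, and
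\begin{equation}\label{ch}
u=-g_x/g,\qquad v=-u_x=g_t/g-u^2
\end{equation}
solves \eqref{cb} wherever $g\neq0$. The difficulty is to find a $g$ with no zeros for which $u$ and $v$ decay in every direction.

The heat polynomials $h_n(x,t)$ are defined by $e^{\lambda x+\lambda^2t}=\sum_nh_n\lambda^n$, with $h_n=0$ for $n<0$. They satisfy
\[
\partial_xh_n=h_{n-1},\qquad\partial_th_n=h_{n-2},\qquad nh_n=xh_{n-1}+2th_{n-2}.
\]
Fix $0<q<1$ and choose the auxiliary function
\begin{equation}\label{gstar}
g_*=\sum_{n\ge0}i^nq^{n^2}h_{2n}=1+iq\Big(\frac{x^2}2+t\Big)-q^4\Big(\frac{x^4}{24}+\frac{x^2t}2+\frac{t^2}2\Big)+\cdots .
\end{equation}
It is an entire solution of the heat equation and is even in $x$.

\begin{theorem}\label{t1}
The function $g_*$ has no zero in $\R^2$. The solution $(u_*,v_*)$ given by \eqref{ch} is a lump, with $v_*(0,0)=iq$, and it satisfies
\begin{equation}\label{decay}
|u|+|v|^{1/2}\le C\,\frac{(\ln\rho)^{3/2}}{\rho}\qquad(\rho\ge3).
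\end{equation}
\end{theorem}

We prove this in three lemmas, with constants that may depend on $q$. Write
\[
T_n=q^{n^2}h_{2n},\qquad T=\sum_n|T_n|,\qquad G(a)=\sum_nT_na^n,\qquad \ell=\ln\rho,
\]
so that $g_*=G(i)$ and $T\ge1$.

We use the following theorem of Laguerre (see \cite{PolyaSchur,Levin}): if a real polynomial $\sum c_na^n$ has only real zeros, then so does $\sum q^{n^2}c_na^n$. By Hurwitz's theorem, the same conclusion holds for every nonzero locally uniform limit of such polynomials. These limits form the Laguerre--P\'olya class. Geometric separation of zeros under multiplier sequences, which we also use, was studied for polynomials in \cite{KSV}.

\begin{lemma}\label{l1}
For real $(x,t)$ all zeros of $G$ are real. Moreover $T\le C|g_*|$, and $\sum_nn|T_n|\le C\ell\,T$ for $\rho\ge3$.
\end{lemma}

\begin{proof}
The function $\sum_nh_{2n}a^n=e^{at}\cosh(x\sqrt a)$ is in the Laguerre--P\'olya class, and so is its product with $a-b$ for real $b$. Laguerre's theorem shows that $G$ and $G_t-bG$ have only real zeros in $a$. Since $\partial_th_{2n}=h_{2n-2}$,
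\[
w(a):=\frac{G_t(a)}{G(a)}=qa\,\frac{G(q^2a)}{G(a)} .
\]
The function $w$ takes no real value in the upper half-plane, and $w\sim qa$ at $0$. Hence it maps the upper half-plane into itself. Its zeros and poles are therefore simple and alternate along the real axis.

As $w(0)=0$, the number of poles minus the number of zeros of $w$ in $(0,r]$ is at most one. This difference is the number of zeros of $G$ in $(q^2r,r]$, counted with multiplicity. The negative axis is treated in the same way. So each shell $q^2r<|a|\le r$ contains at most two zeros $a_j$ of $G$. With $y_j=1/|a_j|$ we get $\sum_j\min(y_j,1/y_j)\le C$.

The function $G$ has order zero, so $G=\prod_j(1-a/a_j)$. Since $(1+y)/\sqrt{1+y^2}\le1+\min(y,1/y)$,
\[
T\le\prod_j(1+y_j)\le C\prod_j(1+y_j^2)^{1/2}=C|g_*|\le CT .
\]
Finally, $\sum_jy_j^2=T_1^2-2T_2\le C\rho^4$, so at most $C\ell$ of the $y_j$ exceed $1$. Thus
\[
\sum_nn|T_n|\le\Big(\sum_j\frac{y_j}{1+y_j}\Big)\prod_j(1+y_j)\le C\ell\,T.\qedhere
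\]
\end{proof}

\begin{lemma}\label{l2}
Let $\kappa_n^2=(n+1)^2/(x^2+(n+1)|t|)$. For $n\ge0$ and $\rho>0$,
\[
|h_{2n}|\le C\big(\kappa_n^2|h_{2n+2}|+\kappa_n^4|h_{2n+4}|\big).
\]
\end{lemma}

\begin{proof}
The recurrence for $h_n$ gives
\begin{equation}\label{rec}
(2j+2)(2j+1)h_{2j+2}=\big(x^2+(8j+2)t\big)h_{2j}-4t^2h_{2j-2}.
\end{equation}
If $x^2\le20(n+1)|t|$, then $\kappa_n^2\ge(n+1)/(21|t|)$, and the claim follows from \eqref{rec} with $j=n+1$.

Otherwise, we show by induction on $j\le n$ that $h_{2j}>0$ and $(2j+2)(2j+1)h_{2j+2}\ge x^2h_{2j}/2$. Indeed, $(8j+2)|t|\le0.4\,x^2$, and the previous step gives $4t^2h_{2j-2}\le32j^2t^2x^{-2}h_{2j}\le0.08\,x^2h_{2j}$. Taking $j=n$ yields $h_{2n}\le8(n+1)^2x^{-2}h_{2n+2}\le C\kappa_n^2h_{2n+2}$.
\end{proof}

\begin{lemma}\label{l3}
Let $\beta_n$ be complex numbers with $\beta_n\to1$, and let $g=\sum_n\beta_ni^nT_n$. For all sufficiently large $\rho$, we have $g\ne0$ and the solution \eqref{ch} satisfies \eqref{decay}.
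\end{lemma}

\begin{proof}
Lemma~\ref{l2} gives $|T_n|=O(\rho^{-2}T)$ for each fixed $n$. Hence $|g-g_*|=o(T)$, and Lemma~\ref{l1} gives $|g|\ge cT$ for large $\rho$.

Put $\kappa^2=\ell^2/(x^2+\ell|t|)$, so that $\rho^{-2}\le\kappa^2\le\min(\ell^2/\rho^2,\ \ell/|t|)$. We claim that
\[
q^{(n+1)^2}|h_{2n}|\le C\kappa^2\big(|T_n|+|T_{n+1}|+|T_{n+2}|\big).
\]
This is immediate if $q^{2n}\le\kappa^2$. If $q^{2n}>\kappa^2$, then $n+1\le C\ell$ and so $\kappa_n\le C\kappa$. Lemma~\ref{l2} then bounds the left side by $C\kappa^2|T_{n+1}|+C\kappa^4q^{-2n-3}|T_{n+2}|$, which proves the claim. Summing over $n$ gives
\begin{equation}\label{gt}
|g_t/g|\le C\kappa^2 .
\end{equation}
By homogeneity, $xg_x+2tg_t=\sum_n2n\beta_ni^nT_n$. Lemma~\ref{l1} and \eqref{gt} now give $|xu|\le C\ell$.

Near the axis $x=0$ we use the equation $u_x=u^2-g_t/g$ with $u(0,t)=0$. By \eqref{gt}, there is a $k=C(\ell/|t|)^{1/2}$ such that $|g_t/g|\le k^2$ for $|x|\le1/k$. Comparison with the solution of $y'=y^2+k^2$ gives $|u|\le k\tan1\le C\ell^{1/2}/\rho$ in that region. Outside it, $|x|\ge c\rho\,\ell^{-1/2}$, so $|u|\le C\ell^{3/2}/\rho$. The bound on $v$ follows from \eqref{ch} and \eqref{gt}.
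\end{proof}

Theorem~\ref{t1} follows from Lemma~\ref{l1} and from Lemma~\ref{l3} with $\beta_n=1$. Complex values are necessary in the reduction \eqref{ch}, because the maximum principle for the Burgers equation excludes real lumps there.

\section{Multi-lump solutions}\label{s:multi}

We now place any number of copies of the basic lump along the $t$-axis. For an entire function $\phi(t)=\sum_n\phi_nt^n$, the even solution of the heat equation with trace $\phi$ on $x=0$ is
\[
\mathcal C\phi=\sum_{k\ge0}\frac{x^{2k}}{(2k)!}\,\phi^{(k)}(t)=\sum_{n\ge0}n!\,\phi_nh_{2n}.
\]
The map $\mathcal C$ commutes with translations in $t$. By Cauchy's estimates, it is continuous for locally uniform convergence. The next lemma is an application of the classical Hermite--Poulain argument.

\begin{lemma}\label{l4}
Let $\phi$ be a locally uniform limit of polynomials whose zeros lie in $\operatorname{Im}t\ge\sigma>0$. For each real $x$, the function $\mathcal C\phi(x,\cdot)$ either vanishes identically or has no real zero.
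\end{lemma}

\begin{proof}
If $Q$ is a nonconstant polynomial of this kind, then $\operatorname{Im}(Q'/Q)>0$ for $\operatorname{Im}t<\sigma$. So $Q+cQ'$ has no zero there when $c$ is real. The product formula for $\cosh$ gives
\[
\mathcal CQ=\prod_{k\ge1}\Big(1+\frac{4x^2}{(2k-1)^2\pi^2}\,\partial_t\Big)Q .
\]
Apply Hurwitz's theorem first to this product and then to the limit $Q\to\phi$.
\end{proof}

The trace $\phi_*(t)=g_*(0,t)=\sum_nq^{n^2}(it)^n/n!$ factors as $\prod_{j\ge1}(1-t/(i\sigma_j))$ with $0<\sigma_1\le\sigma_2\le\cdots$. This follows from Lemma~\ref{l1} at $(x,t)=(0,1)$, where $G$ has positive coefficients. Let $Q_K$ be the product of the first $K$ factors. For $L>0$ and $0<\eta\le1$ we choose
\begin{equation}\label{multi}
g=\mathcal C\phi,\qquad\phi(t)=\frac{\phi_*(\eta t)}{Q_{NK}(\eta t)}\prod_{k=1}^NQ_K(t-kL).
\end{equation}

\begin{theorem}\label{t2}
For all $N,K\ge1$, the function \eqref{multi} has no zero in $\R^2$ and gives, through \eqref{ch}, a lump satisfying \eqref{decay}. Given $N$ and $\epsilon>0$, the parameters can be chosen, with $L$ arbitrarily large, so that
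\[
|u(x,t+kL)-u_*(x,t)|+|v(x,t+kL)-v_*(x,t)|<\epsilon\qquad(\rho\le1/\epsilon,\ k=1,\dots,N).
\]
\end{theorem}

\begin{proof}
Consider an entire function with Taylor coefficients $c_n$ such that $c_{n+1}/c_n\to0$. Dividing it by $t-t_0$, where $t_0$ is one of its zeros, gives the coefficients $\sum_{j\ge0}c_{n+1+j}t_0^j\sim c_{n+1}$. Multiplying it by $t-t_1$ gives $c_{n-1}-t_1c_n\sim c_{n-1}$.

The function $\phi$ arises from $\phi_*(\eta t)$ by $NK$ operations of each kind. So its coefficients are asymptotic to a nonzero constant times those of $\phi_*(\eta t)$. Up to that constant and the scaling \eqref{scale}, $g$ therefore has the form treated in Lemma~\ref{l3}. It is nonzero and satisfies \eqref{decay} for large $\rho$. All zeros of $\phi$ have imaginary part at least $\sigma_1$, so Lemma~\ref{l4} shows that $g\ne0$ on all of $\R^2$.

As $\eta\to0$, the quotient in \eqref{multi} tends to $1$. As $L\to\infty$, the remaining product, translated by $kL$ and normalized at $t=0$, tends to $Q_K$. Finally $Q_K\to\phi_*$ as $K\to\infty$. All three limits are locally uniform. Since $\mathcal C$ is continuous and $g_*\neq0$, it suffices to choose $K$, then $L$, then $\eta$.
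\end{proof}

\section{Lump with $N$ kinks}\label{s:kink}

Let $\mu_0<\dots<\mu_N$ be real, let $c_j>0$, and put $E_j=c_je^{\mu_jx+\mu_j^2t}$. The function $\sum_jE_j$ gives, through \eqref{ch}, the classical solution $(u_0,v_0)$ in which $N$ kinks fuse into one.

Let $g$ be any of the functions in Theorems~\ref{t1} and \ref{t2}. Put $g^\eta(x,t)=g(\eta x,\eta^2t)$, and let $(u^\eta,v^\eta)$ be its lump. We attach a Galilean transform of the lump to each exponential:
\begin{equation}\label{lk}
\hat g=\sum_{j=0}^NE_jg_j,\qquad g_j(x,t)=g^\eta(x+2\mu_jt,\,t).
\end{equation}
Each term solves the heat equation.

\begin{theorem}\label{t3}
For all sufficiently small $\eta>0$, the function $\hat g$ has no zero in $\R^2$. The corresponding solution $(\hat u,\hat v)$ equals $(u_0+u^\eta,\ v_0+v^\eta)$ at $t=0$, and $(\hat u-u_0,\ \hat v-v_0)\to0$ as $\rho\to\infty$.
\end{theorem}

\begin{proof}
At a given point, let $E_k$ be the largest exponential. Put
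\[
d_j=\ln(E_k/E_j),\qquad p_j=E_j\Big/\sum_lE_l\le e^{-d_j},\qquad r_j=g_j/g_k .
\]
For $j\neq k$ we have $|x+(\mu_j+\mu_k)t|\le C(1+d_j)$. Since $g$ is even in $x$, we may write $g_j=g^\eta(-x-2\mu_jt,t)$. Integrating $u^\eta$ between $-x-2\mu_jt$ and $x+2\mu_kt$ gives, for a suitable branch of the logarithm,
\begin{equation}\label{rj}
|\ln r_j|\le C(1+d_j)\sup_{x'}|u^\eta(x',t)|\le C\eta(1+d_j).
\end{equation}
For small $\eta$ it follows that $p_j|r_j-1|\le C\eta e^{-d_j/2}$. Thus $\sum_jp_jr_j=1+O(\eta)$, and $\hat g\ne0$. At $t=0$ we have $\hat g=g^\eta\sum_jE_j$, which gives the stated superposition.

Now let $\rho\to\infty$ along a sequence. After passing to a subsequence, $k$ is fixed, and for each $j\ne k$ either $d_j\to\infty$ or $d_j$ is bounded. In the second case $|t|\to\infty$, so $r_j\to1$ by \eqref{rj}. In both cases $p_j(r_j-1)\to0$. The values $u_j,v_j$ of $u^\eta,v^\eta$ at $(x+2\mu_jt,t)$ also tend to zero. The last assertion now follows from
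\[
\frac{\hat g_x}{\hat g}=\frac{\sum_jp_jr_j(\mu_j-u_j)}{\sum_jp_jr_j},\qquad
\frac{\hat g_{xx}}{\hat g}=\frac{\sum_jp_jr_j\big((\mu_j-u_j)^2+v_j\big)}{\sum_jp_jr_j}.\qedhere
\]
\end{proof}

\section{Limit of localization}\label{s:limit}

We now consider arbitrary solutions of \eqref{cb}. No ansatz, symmetry or reduction is assumed.

\begin{theorem}\label{t4}
Let $(u,v)$ be a smooth complex-valued solution of \eqref{cb} on $\R^2$ such that
\[
|u|+|v|^{1/2}=o\big(\rho^{-1}(\ln\rho)^{1/4}\big)\qquad(\rho\to\infty).
\]
Then $u=v=0$.
\end{theorem}

In particular, no lump comes from zero-free polynomials $f,g$ whose homogeneous parts of top degree vanish only at the origin of $\R^2$, since these give $|u|+|v|^{1/2}=O(\rho^{-1})$. This covers every choice of positive definite quadratics.

The proof attaches to the solution two subspaces of the kind introduced by Sato and by Segal and Wilson \cite{SW}. Pairs of this type describe constrained KP hierarchies \cite{HL}. We apply the maximal-term idea of Wiman--Valiron theory \cite{Hayman} to their Pl\"ucker coordinates. This produces a scale at which they are very close to the subspaces of a self-similar rational solution of the type in \cite{Clarkson}. Such a solution has a real singularity unless it is zero.

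In this section $C$ and $c$ denote absolute positive constants. We fix a small absolute constant $\delta$, chosen in Sect.~\ref{ss:end}, and let $\Lambda$ be large. Put
\[
\Omega=\delta\Lambda^{1/4},\qquad\varepsilon(\rho)=\delta\,\frac{(\Lambda+\ln(1+\rho))^{1/4}}{1+\rho}.
\]
For large $\Lambda$ we have $\Omega\ge1$ and $|u|+|v|^{1/2}\le\varepsilon(\rho)$ on $\R^2$. The function $(1+\rho)^{3/4}\varepsilon$ is decreasing. The function $(1+\rho)\varepsilon$ is increasing, and it lies between $\Omega$ and $2\Omega$ for $\rho\le e^{5\Lambda}$.

\subsection{The wave function}

Put $A=(v+u_x)/2$ and $B=(v-u_x)/2$. We first show that
\begin{equation}\label{der}
|A|^{1/2}+|B|^{1/2}+|A_x|^{1/3}\le C\varepsilon(\rho).
\end{equation}
On the parabolic box of size $1/(4\varepsilon)$ around a point, $\varepsilon$ changes by a bounded factor. By \eqref{scale}, we may thus assume $|u|,|v|\le C$ on a unit box. Define $Z$ by $Z_x=v$, $Z_t=-2uv-u_{xx}$. Testing the second relation against a bump function in $x$ shows that $Z$ is bounded on the box, after subtracting a constant. The bounded functions $a=(Z+u)/2$ and $b=(Z-u)/2$ satisfy
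\[
a_t+a_{xx}+2ua_x=0,\qquad b_t-b_{xx}+2ub_x=0 .
\]
Interior $L^p$ estimates for the heat operator \cite{LSU} give H\"older bounds for $a$, $b$, $a_x=A$ and $b_x=B$, hence for $u=a-b$. Schauder estimates then bound $a_{xx}=A_x$. This proves \eqref{der}.

The system \eqref{cb} is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\Psi_x=\begin{pmatrix}\lambda&-1\\A&-u\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}\lambda^2+A&u-\lambda\\(\lambda-u)A-A_x&B+u^2\end{pmatrix}\Psi .
\end{equation}
Write $P=(x,t)$ and $\theta=\lambda x+\lambda^2t$. Define $p$ by $p_x=-up$, $p_t=(v+u^2)p$ and $p(0)=1$.

\begin{lemma}\label{l5}
There is a matrix $M(P;\lambda)$, independent of $\Lambda$ and holomorphic in $\lambda\in(\C\cup\{\infty\})\setminus\{0\}$, such that $\Psi=M\operatorname{diag}(e^\theta,p)$ solves \eqref{lax}, $\det M=1$, $M(P;\infty)=I$, and
\begin{equation}\label{exp}
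M_{21}/M_{11}=A\lambda^{-1}+O(\lambda^{-2}),\qquad M_{12}/M_{22}=\lambda^{-1}-u\lambda^{-2}+O(\lambda^{-3}).
\end{equation}
For large $\Lambda$, the quantity $\Gamma(P,r)=\max_{|\lambda|=r}\big(|M_{11}|+|M_{22}|+r|M_{12}|+|M_{21}|/r\big)$ satisfies
\begin{align}
\ln\Gamma(0,e^{-2\Lambda})&\le C\Omega\Lambda,\label{Ga}\\
\ln\Gamma(P,1/R)&\le C\Omega^2\qquad\text{if }x\ge0\text{ and }\rho(P)=R\in[1,e^\Lambda].\label{Gb}
\end{align}
\end{lemma}

\begin{proof}
\emph{Two lines of solutions.} For a column solution $(\psi,\chi)^T$, the ratios $m=\chi/\psi$ and $n=\psi/\chi$ satisfy
\begin{align*}
m_x&=A-(\lambda+u)m+m^2,& m_t&=(\lambda-u)A-A_x-(\lambda^2+u_x-u^2)m+(\lambda-u)m^2,\\
n_x&=-1+(\lambda+u)n-An^2,& n_t&=u-\lambda+(\lambda^2+u_x-u^2)n-\big((\lambda-u)A-A_x\big)n^2 .
\end{align*}
Fix $\lambda=re^{i\varphi}\ne0$. In the plane of $(rx,r^2t)$, choose orthonormal coordinates $(\xi,\zeta)$ in which $\operatorname{Re}\theta=c_\lambda\xi$. Here $c_\lambda^2=\cos^2\varphi+\cos^22\varphi\ge7/16$. Let $\delta_0$ be a small absolute constant, and choose $R_0$ so that $\varepsilon\le\delta_0r$ outside $\mathcal D=\{|\xi|+|\zeta|<R_0\}$.

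Call a path admissible if it avoids $\mathcal D$ and is a graph $\zeta(\xi)$ with Lipschitz constant at most $1$. Every point outside $\mathcal D$ is the end of an admissible path that begins along the negative $\xi$-axis. For a point $(\xi_1,\zeta_1)$ with $\zeta_1\ge0$, take $\zeta=\max(0,\ R_0-|\xi|,\ \zeta_1+\xi-\xi_1)$, and reflect if $\zeta_1<0$. By \eqref{der}, along an admissible path $\mu=m/(\delta_0r)$ obeys
\[
\frac{d\mu}{d\xi}=-\mu\frac{d\theta}{d\xi}+F,\qquad|F|+|\partial_\mu F|\le C\delta_0\quad\text{for }|\mu|\le1 .
\]
So the disc $|\mu|\le1$ is forward invariant, and solutions in it approach each other at least as fast as $e^{-\xi/4}$.

Start \eqref{lax} with the value $(1,0)^T$ at $(\xi,\zeta)=(-k,0)$ and let $k\to\infty$. The lines spanned by these solutions converge to a line $\mathcal L_+(\lambda)$ in the solution space, with $|\mu|\le1$ outside $\mathcal D$. Duhamel's formula improves this to $|\mu|\le C\delta_0$. By the contraction, $\mathcal L_+$ is the only line with $|\mu|\le1$ on the far negative $\xi$-axis. In particular it does not depend on $R_0$ or $\Lambda$. The same starting points serve all nearby $\lambda$, with uniform convergence, so $\mathcal L_+$ is holomorphic in $\lambda$.

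The same argument for $\delta_0rn$, with $\xi$ reversed, gives a line $\mathcal L_-(\lambda)$. From now on $m$ refers to $\mathcal L_+$ and $n$ to $\mathcal L_-$. Outside $\mathcal D$,
\begin{equation}\label{mn}
|m|\le C\delta_0^2r,\qquad|n|\le C/r,\qquad|mn|\le1/2 .
\end{equation}

\emph{Normalization.} Let $x\ge X:=2R_0/r$. The $\xi$-segment of length $rx/2$ ending at $P$ lies in $\{x'\ge x/2\}$. On it,
\[
\frac{dm}{d\xi}=-m\Big(\frac{d\theta}{d\xi}+O(\delta_0)\Big)+O\big(\varepsilon(x)^2/r\big).
\]
Hence $|m(P)|\le C\big(re^{-rx/8}+\varepsilon(x)^2/r\big)$. The integral $H=\int_x^\infty m(x',t)\,dx'$ therefore converges, and
\begin{equation}\label{H}
|H|\le C\big(1+(1+X)\varepsilon(X)^2/r\big).
\end{equation}
For $x\ge X$ define
\begin{equation}\label{M}
M=\begin{pmatrix}1&n\\m&1\end{pmatrix}\operatorname{diag}\Big(e^H,\ \frac{e^{-H}}{1-mn}\Big).
\end{equation}
A solution in $\mathcal L_+$ has $(\ln\psi-\theta)_x=-m$, and $(\ln\psi-\theta)_t=A+(u-\lambda)m\to0$ as $x\to\infty$. So the first column of $\Psi$ is a solution. The second column lies in $\mathcal L_-$, and $\det\Psi=e^\theta p$ agrees with Liouville's formula, so it is a solution too. We extend $M$ to all $P$ by solving \eqref{lax}, whose fundamental matrix is entire in $\lambda$.

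For large $r$ we may take $\mathcal D$ empty and replace $\delta_0$ by $\varepsilon(0)/r$. Then \eqref{M} holds everywhere, $m$ and $n$ are $O(1/r)$, and $H\to0$ as $r\to\infty$. Hence $M$ is holomorphic at $\infty$ with value $I$. The equations for $m_x$ and $n_x$ give \eqref{exp}.

\emph{Bounds.} Let $e^{-2\Lambda}\le r\le1$. If $R_0\ge2$, then $r\rho\ge(R_0/2)^{1/2}$ outside $\mathcal D$. So we can take $R_0=C\Omega^2$, and then $X\le e^{5\Lambda}$ for large $\Lambda$. Now \eqref{mn}--\eqref{M} give $\Gamma((X,t),r)\le C$ for every $t$.

For $P$ as in \eqref{Ga} or \eqref{Gb}, integrate the first equation of \eqref{lax} from $(X,t)$ back to $P$, using the weight
\[
k(x')=r+\frac{\Omega}{1+x'+\rho(P)} .
\]
On this segment $\varepsilon\le4k$ and $|k'|\le k^2$. So the logarithmic derivative of $|M_{1j}|+|M_{2j}|/k$ is bounded by $Ck$, and
\[
\ln\Gamma(P,r)\le C+C\,rX+C\Omega\ln\Big(1+\frac{X}{1+\rho(P)}\Big)+\ln\frac{k(x)}{r}.
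\]
Since $rX=C\Omega^2$, this gives both \eqref{Ga} and \eqref{Gb}.
\end{proof}

\subsection{Two spaces of functions}

For $w$ holomorphic in $\C\setminus\{0\}$, let $w_+$ be the part of its Laurent series with nonnegative exponents. Let $\|w\|_r$ be its mean-square norm on $|\lambda|=r$. Consider the rows $(w,\tilde w)=yM(P)$, where $y$ is an entire row vector. Define
\[
W_P=\{w:\ \tilde w=O(\lambda^{-1})\text{ at }\infty\},\qquad W'_P=\{w:\ \tilde w=O(\lambda^{-2})\text{ at }\infty\},
\]
and write $W=W_0$, $W'=W'_0$. Clearly
\begin{equation}\label{flag}
W'\subset W,\qquad\lambda W'\subset W .
\end{equation}
The matrix $\Psi(P)\Psi(0)^{-1}$ is entire and invertible. Hence $W=e^{\theta(P)}W_P$ and $W'=e^{\theta(P)}W'_P$.

For each entire $\phi$ there is exactly one row with $w_+=\phi$ and $\tilde w_+=0$. Indeed, $M$ and $M^{-1}$ are holomorphic at $\infty$, so these conditions are equivalent to $y=\big((\phi,0)M^{-1}\big)_+$. This row satisfies
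\[
\|w\|_r+r\|\tilde w\|_r\le C\Gamma(P,r)^2\|\phi\|_r .
\]
For $\phi=1$ the row is $(M_{11},M_{12})$, and $M_{12}=\lambda^{-1}+\cdots$. So if $\phi(0)=0$, there is exactly one constant whose addition to $\phi$ produces an element of $W'_P$. Its modulus is at most $C\Gamma^2\|\phi\|_r$.

Let $\mathcal X$ denote either $W$ or $\lambda^{-1}W'$. We have shown that $w\mapsto w_+$ is a bijection from $\mathcal X$ onto the entire functions, and that for every real point $P$,
\begin{equation}\label{coer}
\|e^{-\theta(P)}w\|_r\le C\,\Gamma(P,r)^4\,\big\|(e^{-\theta(P)}w)_+\big\|_r\qquad(w\in\mathcal X).
\end{equation}

\subsection{Choice of a scale}

Let $w_j=\lambda^j+\sum_{i<0}a_{ij}\lambda^i$, $j\ge0$, be the element of $\mathcal X$ with $(w_j)_+=\lambda^j$. Let $\mathcal X^0$ be the linear span of the $w_j$. From \eqref{coer} at $P=0$ and \eqref{Ga},
\[
|a_{ij}|\le e^{C\Omega\Lambda-2\Lambda(j-i)} .
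\]
Call $\Sigma\subset\Z$ balanced if $I=\Sigma\cap\Z_{<0}$ and $J=\Z_{\ge0}\setminus\Sigma$ have the same finite size $d$. For such a set put
\[
\pi_\Sigma=\det(a_{ij})_{i\in I,\,j\in J},\qquad E_\Sigma=\sum_{j\in J}j-\sum_{i\in I}i\ \ge d^2,
\]
with $\pi_\Sigma=1$ if $d=0$. For $0\le s\le\Lambda$,
\[
|\pi_\Sigma|e^{sE_\Sigma}\le d!\,e^{C\Omega\Lambda d-\Lambda E_\Sigma}\le\exp\big(E_\Sigma+C\Omega\Lambda E_\Sigma^{1/2}-\Lambda E_\Sigma\big).
\]
This is less than $1$ once $E_\Sigma$ exceeds a suitable multiple of $\Omega^2$. Therefore the function
\[
s\longmapsto\max_\Sigma\big(\ln|\pi_\Sigma|+sE_\Sigma\big)
\]
is convex and piecewise linear on $[0,\Lambda]$, with integer slopes in $[0,C\Omega^2]$. It has at most $C\Omega^2$ corners. So there is an interval $[s-L,s+L]\subset[\Lambda/2,\Lambda]$, with
\begin{equation}\label{L}
L=c\Lambda/\Omega^2=c\,\delta^{-4}\Omega^2,
\end{equation}
on which this function is linear for both choices of $\mathcal X$.

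Let $\Sigma$ attain the maximum at the midpoint $s$. By linearity, it attains the maximum on the whole interval. Since $\pi_\Sigma\ne0$, Cramer's rule gives a basis of $\mathcal X^0$ of the form
\[
\lambda^j+\sum_{i\notin\Sigma}b_{ij}\lambda^i\quad(j\in\Sigma),\qquad b_{ij}=\pm\pi_{\Sigma_{ij}}/\pi_\Sigma .
\]
Here $\Sigma_{ij}$ is obtained from $\Sigma$ by replacing $j$ with $i$, so $E_{\Sigma_{ij}}=E_\Sigma+j-i$. Put $r=e^{-s}$. Maximality at $s+L$ and $s-L$ gives
\begin{equation}\label{b}
|b_{ij}|\,r^{i-j}\le e^{-L|i-j|}.
\end{equation}
Let $\Pi_\Sigma$ be the projection that keeps the exponents in $\Sigma$. It maps $\mathcal X^0$ onto the Laurent polynomials with exponents in $\Sigma$. By \eqref{b} and Schur's test,
\begin{equation}\label{close}
\|w-\Pi_\Sigma w\|_r\le3e^{-L}\|\Pi_\Sigma w\|_r\qquad(w\in\mathcal X^0).
\end{equation}

\subsection{Proof of Theorem~\ref{t4}}\label{ss:end}

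Let $\Sigma$ and $\tilde\Sigma$ be the sets just obtained for $W$ and $\lambda^{-1}W'$, and put $\Sigma'=\tilde\Sigma+1$. For $j\in\Sigma'$ there is a $w\in W'$, with $w_+$ a polynomial, such that $\|w-\lambda^j\|_r\le3e^{-L}r^j$. By \eqref{flag}, the estimate \eqref{close} for $W$ applies to both $w$ and $\lambda w$. For large $L$ this forces $j\in\Sigma$ and $j+1\in\Sigma$.

Since $\Sigma$ and $\tilde\Sigma$ are balanced, $\Sigma\setminus\Sigma'$ has exactly one element. The largest element of any finite maximal block of consecutive integers in $\Sigma$ cannot lie in $\Sigma'$. So $\Sigma$ has at most one finite block. Write
\[
\Sigma(\beta,\gamma)=\{-\gamma,\dots,\beta-\gamma-1\}\cup\{\beta,\beta+1,\dots\}.
\]
There are two possibilities:
\begin{enumerate}
\item $\Sigma=\Sigma(\beta,\gamma)$ and $\tilde\Sigma=\Sigma(\beta-1,\gamma+1)$, with $\beta,\gamma\ge1$;
\item $\Sigma=\Z_{\ge0}$ and $\tilde\Sigma=\Sigma(\beta,1)$, with $\beta\ge0$.
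\end{enumerate}
Unless $\Sigma=\tilde\Sigma=\Z_{\ge0}$, one of the two sets therefore equals $\Sigma(\beta,\gamma)$ for some $\beta,\gamma\ge1$ that are not both even. Suppose this happens, and let $\mathcal X$ be the corresponding space. Consider
\[
D_{\beta,\gamma}(x,t)=\det(h_{\beta+j-k})_{0\le j,k<\gamma}.
\]
This is the Wronskian in $x$ of $h_\beta,\dots,h_{\beta+\gamma-1}$, and $n!\,h_n(x,-1)$ is the Hermite polynomial $H_n(x/2)$.

Adler's theorem \cite{Adler} states that a Wronskian of Hermite polynomials has constant sign on $\R$ only if its set of degrees consists of a possibly empty block starting at $0$ and of blocks of even length. So $D_{\beta,\gamma}(\cdot,-1)$ has a real zero if $\gamma$ is odd. The two Jacobi--Trudi formulas \cite[Ch.~I, \S3]{Mac} give $D_{\beta,\gamma}(x,t)=D_{\gamma,\beta}(x,-t)$, so $D_{\beta,\gamma}(\cdot,1)$ has a real zero if $\beta$ is odd. By homogeneity and parity in $x$, the determinant vanishes at a point $P$ with $x\ge0$ and $\rho(P)=1/r$.

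At this point there is a nonzero $z=\sum_{k=1}^\gamma z_k\lambda^{-k}$ for which the coefficients of $\lambda^{\beta-\gamma},\dots,\lambda^{\beta-1}$ in $e^\theta z$ vanish. Thus all exponents of $e^\theta z$ lie in $\Sigma(\beta,\gamma)$. Truncating this series and using \eqref{close}, we find $w\in\mathcal X$ with $\|w-e^\theta z\|_r\le4e^{-L}\|e^\theta z\|_r$. Since $|\theta(P)|\le2$ on $|\lambda|=r$,
\[
\|e^{-\theta}w-z\|_r\le Ce^{-L}\|z\|_r .
\]
But $z_+=0$, so \eqref{coer} and \eqref{Gb} give
\[
1-Ce^{-L}\le Ce^{C\Omega^2-L}.
\]
By \eqref{L}, this is false when $\delta$ is a sufficiently small absolute constant and $\Lambda$ is large.

Hence $\Sigma=\tilde\Sigma=\Z_{\ge0}$ for all large $\Lambda$. Then $b_{ij}=a_{ij}$, and \eqref{b} gives $|a_{ij}|\le e^{-\Lambda/2}$. The $a_{ij}$ do not depend on $\Lambda$, so they vanish for both spaces. In particular $1\in W$ and $\lambda\in W'$.

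At $P=0$, the first fact gives $M_{11}=1$, and so $M_{22}=1+O(\lambda^{-2})$. The row with $w_+=\lambda$ and $\tilde w_+=0$ then has $y=(\lambda,-1)$ and equals
\[
(\lambda-M_{21},\ \lambda M_{12}-M_{22}).
\]
Since $\lambda\in W'$, we get $M_{21}=0$ and $\lambda M_{12}-M_{22}=O(\lambda^{-2})$. By \eqref{exp}, $A$ and $u$ vanish at the origin. The hypothesis of the theorem is invariant under translations, so they vanish everywhere. Finally $v=2A-u_x=0$. \qed

\section{Conclusion}\label{s:con}

The CB system has regular lumps, $N$-lumps, and lumps interacting with $N$ kinks. Their auxiliary functions are series of heat polynomials, and their regularity on the whole plane follows from theorems on the zeros of entire functions. By Theorems~\ref{t1} and \ref{t4}, a lump with
\[
|u|+|v|^{1/2}=O\big(\rho^{-1}(\ln\rho)^\alpha\big)
\]
exists for $\alpha\ge3/2$ and does not exist for $\alpha<1/4$. In particular, the decay $O(\rho^{-\nu})$ is possible exactly when $\nu<1$.

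Two questions are not settled here. The first is the critical value of $\alpha$ in $[1/4,3/2]$. The second arises because our examples satisfy $v=-u_x$, whereas Theorem~\ref{t4} holds for the full system: we do not know whether there are lumps for which neither $v+u_x$ nor $v-u_x$ vanishes identically.

\end{document}
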